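\documentclass[11pt,conference,onecolumn]{IEEEtran}
\usepackage{times,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\SNR}{{\sf SNR}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{The Cost of Carry-Overs in\\ Wireless Networks with Several Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a single flow, the cut-set bound gives the capacity of a Gaussian relay network to within a number of bits that does not grow with the SNR. We show that this fails for two or more flows, for almost all channel gains, and we find the exact order of the gap. In the two-hop network with $K\ge2$ sources, $K$ relays and $K$ destinations, the sum capacity lies below the cut-set bound by $\Theta\big((\log\SNR)^{1-1/((K-1)^2+1)}\big)$. In the interference channel with $K\ge3$ users, it lies below the degrees-of-freedom approximation by $\Theta\big((\log\SNR)^{1-1/((K-1)(K-2))}\big)$. For the smallest network of each kind the gap is $\Theta(\sqrt{\log\SNR})$. The converses hold for all codes and rest on a dimension-free entropy inequality for sums of dilated signals. When carry-overs are deleted from the arithmetic of the two-flow relay network, its gap becomes bounded. The carry-overs that deterministic models neglect therefore cost $\Theta(\sqrt{\log\SNR})$ bits in this network.
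\end{abstract}

\section{Introduction}

Two ideas underlie the approximate theory of wireless networks that Avestimehr, Diggavi and Tse began in \cite{ADT07}:
\begin{itemize}
\item first, a signal is a stack of \emph{bit levels}, of which a receiver sees those above the noise;
\item second, the \emph{carry-overs} between levels are discarded, on the grounds that they are worth only a bounded number of bits.
\end{itemize}

For a single flow this approach succeeds. The capacity of every Gaussian relay network is within a gap of the cut-set bound that depends only on the number of nodes \cite{ADT11,NNC}. Most wireless networks carry several flows, however, and there constant-gap results have been found only for special structures.

The two basic models with several flows are the fully connected two-hop relay network and the interference channel. Write $L$ for the high-SNR capacity of one link. With $K$ flows and almost all gains, their sum capacities are $KL-o(L)$ \cite{Gou,SA} and $KL/2-o(L)$ \cite{Motahari}. To our knowledge, it has remained open whether the $o(L)$ terms are bounded.

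In this paper we determine their order. For almost all real or complex gains,
\begin{align}
C_{\rm hop}&=KL-\Theta\Big(L^{1-\frac{1}{(K-1)^2+1}}\Big),&&K\ge2,\label{eq:hop}\\
C_{\rm int}&=\frac K2L-\Theta\Big(L^{1-\frac{1}{(K-1)(K-2)}}\Big),&&K\ge3.\label{eq:int}
\end{align}
The implied constants depend on the gains, and we do not determine them. The formulas have two consequences:
\begin{itemize}
\item the approximate max-flow min-cut theorem fails for two flows through two relays, for typical gains, although it holds for the carry-free version of the same network;
\item the slow convergence of interference alignment is shared by every scheme. To obtain a fraction $1-\epsilon$ of $KL/2$ in the interference channel, $\log\SNR$ of order $\epsilon^{-(K-1)(K-2)}$ is both necessary and sufficient.
\end{itemize}

We first describe the models and use the carry-free network to see where a loss should arise. Then we prove an entropy inequality. It says that if a signal is nearly aligned with its multiples by certain gains, then it is nearly aligned with its multiple by any integer polynomial in those gains. The loss is linear in the degree and logarithmic in the coefficients. Finally we apply the inequality to the two Gaussian networks and give matching schemes.

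\section{Models for Wireless Networks with Several Flows}

Signals and gains lie in $\FF=\mathbb R$ or $\FF=\mathbb C$, and $\kappa\in\{1,2\}$ is the real dimension of $\FF$. Logarithms are to base $2$, and
\[
L=\frac{\kappa}{2}\log\SNR .
\]
Gains are fixed, nonzero and known to all nodes. Transmitters have unit average power. Noises are independent standard Gaussian variables, circularly symmetric in the complex case. There are $K$ independent messages, and message $j$ goes from source $j$ to destination $j$ with vanishing error probability. ``Almost all'' refers to Lebesgue measure. Constants, including those in $O(\cdot)$, may depend on $K$ and the gains, but not on $\SNR$ or the block length.

\subsection{Two-Hop Relay Network}
Source $j$ sends $x_j$. Relay $i$ receives $y_i$ and sends $v_i$, a function of its past receptions. Destination $j$ receives $b_j$. These are related by
\[
y_i=\sqrt{\SNR}\sum_{j=1}^Kh_{ij}x_j+z_i,\qquad b_j=\sqrt{\SNR}\sum_{i=1}^Kf_{ji}v_i+z'_j .
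\]
The sum capacity is $C_{\rm hop}$. For almost all gains, the cut-set bound on it is $KL+O(1)$. For $K=2$ this is the diamond network of \cite{ADT07} with a second source and a second destination.

\subsection{Interference Channel}
Here there are no relays, and destination $i$ receives $y_i$ as defined above. The sum capacity is $C_{\rm int}$. It is at most $KL/2+O(1)$, since any two users share at most $L+O(1)$ bits \cite{HN}.

\subsection{The Two-Hop Network Without Carry-Overs}
\label{sec:det}
Take $K=2$, real gains in $[1,2)$, and $L$ an integer. In the deterministic model of \cite{ADT07}, signals lie in $\FF_2^L$ and a gain acts as a power of the shift matrix ${\bf S}$. Niesen and Maddah-Ali \cite{NMA} refined the model so that it keeps every binary digit of a gain: $1+\sum_lc_l2^{-l}$ acts as ${\bf I}+\sum_lc_l{\bf S}^l$. This is binary arithmetic with the carry-overs deleted.

Equivalently, signals lie in $\FF_2[t]/(t^L)$ and the gain is the power series $1+\sum_lc_lt^l$. Each node can multiply by an invertible series, so the two hops can be put in the form
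\[
y_1=x_1+x_2,\quad y_2=x_1+\lambda x_2,\qquad b_1=\mu v_1+v_2,\quad b_2=v_1+v_2 .
\]
The series $\lambda$ and $\mu$ do not depend on $L$, and for almost all gains neither equals $1$. Let $d,d'\ge1$ be the orders in $t$ of $u=1+\lambda$ and $w=1+\mu$. The aligned neutralization scheme of \cite{Gou} then gives a constant gap.

\begin{prop}\label{prop:det}
The sum capacity of this deterministic network lies between $2L-4dd'$ and $2L$.
\end{prop}
\begin{IEEEproof}
The upper bound counts input bits. For the lower bound we may assume $k=\lfloor L/(dd')\rfloor-1\ge1$. For an array $p=(p_{ij})_{0\le i<d,\,0\le j<d'}$ of polynomials in $\FF_2[z]$ of degree at most $k$, put
\[
\phi(p)=\sum_{i,j}t^iu^{j(k+1)}p_{ij}(u),\qquad\psi(p)=\sum_{i,j}t^jw^{i(k+1)}p_{ij}(w).
\]
Under either map, the monomial basis goes to series of distinct orders below $dd'(k+1)\le L$. So both maps are injective modulo $t^L$.

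Source $j$ chooses an array $p^{(j)}$ of degree less than $k$ and sends $\phi(p^{(j)})$. The relays receive $\phi(p^{(1)}+p^{(2)})$ and $\phi(p^{(1)}+(1+z)p^{(2)})$, and each applies $\psi\circ\phi^{-1}$. Then $b_j=\psi(zp^{(j)})$. Each flow has rate $dd'k\ge L-2dd'$.
\end{IEEEproof}

Now try the same scheme over the reals, with polynomials of degree $k$. Multiplication by a gain creates one extra coefficient, which costs about $L/k$ bits. Additions create carry-overs, which cost a guard bit in each of the $k$ coefficients. The total $L/k+k$ is at least of order $\sqrt L$. With $m$ independent gain parameters there are $k^m$ coefficients, and the total $L/k+k^m$ is at least of order $L^{m/(m+1)}$. We will prove that no code avoids this loss.

\subsection{Cross-Ratios of a General Network}
\label{sec:cross}
Let $\Gamma$ be a connected bipartite graph on $K$ receivers $i$ and $K$ transmitters $j$, with a nonzero gain on each edge. Fix a spanning tree. The gains can be written uniquely as $\alpha_i\beta_j\lambda_{ij}$ with $\beta_1=1$ and $\lambda_{ij}=1$ on the tree. The other values $\lambda_{ij}$ are the \emph{cross-ratios}. They form a vector $\lambda\in\FF^m$, where $m$ is the number of edges minus $2K-1$. We use this factorization in two ways:
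\begin{itemize}
\item In the two-hop network $\Gamma$ is complete and $m=(K-1)^2$. We write $h_{ij}=\alpha_i\beta_j\lambda_{ij}$. We also let ${\bf G}$ be the inverse of the matrix $(f_{ji})$ and write $G_{ij}=\alpha'_i\beta'_j\mu_{ij}$. For almost all gains ${\bf G}$ exists and has no zero entry.
\item In the interference channel $\Gamma$ consists of the pairs $i\ne j$, and $m=K^2-3K+1$. We write $h_{ij}=\alpha_i\beta_j\lambda_{ij}$ on $\Gamma$ and $h_{ii}=\alpha_i\beta_ig_i$.
\end{itemize}
These changes of coordinates are diffeomorphisms, so they preserve null sets. The exponents in (\ref{eq:hop}) and (\ref{eq:int}) both equal $m/(m+1)$.

\subsection{Related Works}
Constant-gap results with several flows include the two-user interference channel \cite{ETW}, many-to-one channels \cite{BPT} and some partially connected two-hop networks \cite{MDFT}. For most gains they also include the X channel \cite{NMA} and the symmetric $K$-user channel \cite{OEN}. Anand and Kumar \cite{AK} approximate interference channels by a deterministic model that keeps integer addition, and hence keeps the carry-overs.

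The first-order terms in (\ref{eq:hop}) and (\ref{eq:int}) are the closest earlier results. They come from interference alignment \cite{CJ,Motahari} and from aligned neutralization and diagonalization \cite{Gou,SA}. Our schemes are these schemes, with constellations chosen so that the loss can be controlled.

Etkin and Ordentlich \cite{EO} brought additive combinatorics into converses and showed that rational gains lose degrees of freedom. This approach was developed in \cite{WSV,SB}. It gives a loss on a null set of gains. Bresler and Tse \cite{BT} and Li and \"Ozg\"ur \cite{LO} bounded the convergence of alignment in terms of channel diversity, for vector space schemes only.

In additive combinatorics, Bukh \cite{Bukh} showed that dilation by an integer $a$ costs a factor $O(\log a)$ in sumset exponents. Theorem \ref{thm:dil} extends this, for entropy, to polynomials. Conlon and Lim \cite{CL} proved $|A+\lambda A|\ge e^{c\sqrt{\log|A|}}|A|$ for transcendental $\lambda$. This has the same square root as our result, but it does not cover noise or long block codes.

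Our proof uses the fibring inequality and the penalized minimization of Gowers, Green, Manners and Tao \cite{GGMT}. It uses them in the way that Petridis \cite{Petridis} uses a subset of least growth. Related entropy arguments for slow growth appear in work of Raghavan \cite{Rag}. The basic rules of sumset entropy, and the Balog--Szemer\'edi--Gowers argument that we adapt, are in \cite{Tao,KM}. The one deep result that we quote is Theorem \ref{thm:type}, from transcendental number theory.

\section{Sums of Signals and their Entropy}

In this section random vectors lie in a real vector space of any finite dimension and have finite second moments. The letter $h$ denotes differential entropy. Sums of random vectors are sums of independent copies unless we say otherwise.

\begin{defn}
For random vectors $A$ and $B$ with $h(A)$ finite, the \emph{excess} of $B$ over $A$ is
\[
e(A,B)=h(A+B)-h(A)=I(B;A+B)\ge0 .
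\]
The \emph{size} of an integer polynomial $Q$ is the least integer $k\ge1$ such that $Q$ has total degree at most $k$ and the absolute values of its coefficients sum to at most $2^k$.
\end{defn}

A small excess means that $B$ is aligned with $A$. The size of a product is at most the sum of the sizes.

\begin{lemma}\label{lem:rules}
The excess satisfies the following rules.
\begin{enumerate}
\item $e(A+C,B)\le e(A,B)$, and $e(cA,cB)=e(A,B)$ for an invertible linear map $c$.
\item $e(A,B+C)\le e(A,B)+e(A,C)$.
\item $e(A,C)\le e(A,B)+e(A+B,C)\le e(A,B)+e(B,C)$.
\item $e(A,-A)\le2e(A,A)$.
\item $e\big(\sum_iN_i,(\sum_ic_i)X\big)\le\sum_ie(N_i,c_iX)$ for linear maps $c_i$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Rule 1 is data processing. Rules 2 and 3 follow from it and from
\[
e(A,C)\le e(A,B+C)=e(A,B)+e(A+B,C).
\]
For rule 4, independent copies of $A$ satisfy
\[
h(A_1-A_2)+h(A_3)\le h(A_1-A_2,A_1+A_3)=h(A_2+A_3,A_1+A_3)\le2h(A_1+A_2).
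\]
For rule 5, use one copy of $X$. The observations $c_iX+N_i$ are independent given $X$. So their sum carries at most $\sum_iI(X;c_iX+N_i)$ bits about $X$.
\end{IEEEproof}

Fix commuting invertible linear maps $\Lambda=(\Lambda_1,\dots,\Lambda_m)$. We measure the misalignment of $X$ by
\[
\delta(X)=e(X,X)+\sum_{l=1}^me(X,\Lambda_lX).
\]
Applying the rules one term at a time would bound $e(X,Q(\Lambda)X)$ by $\delta(X)$ times, roughly, the number of bits needed to write $Q$. We need a much smaller factor, and we get it by conditioning.

Let $\mathcal C$ be the list of $m+3$ maps $(I,I,-I,\Lambda_1,\dots,\Lambda_m)$. \emph{Side information} for $X$ is a finite-dimensional random vector $W$ with $I(X;W)<\infty$. With one independent copy $(X_c,W_c)$ of $(X,W)$ for each entry of the list, define
\[
D(X|W)=h\Big(\sum_{c\in\mathcal C}cX_c\,\Big|\,(W_c)_{c\in\mathcal C}\Big)-h(X|W).
\]
This is nonnegative, because $I$ is in the list. For constant $W$ it is at most $3\delta(X)$, by rules 2 and 4. The next lemma is the fibring inequality of \cite{GGMT} in our setting.

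\begin{lemma}\label{lem:fib}
Let $(S,V)$ and $(X,W)$ be independent vectors with side information, and let the linear map $a$ commute with $\mathcal C$. Put $W'=(V,W,S+aX)$. Then
\begin{align}
I(X;W')-I(X;W)&=h(S+aX|V,W)-h(S|V),\label{eq:fib1}\\
D(S+aX|V,W)+D(X|W')&\le D(S|V)+D(X|W).\label{eq:fib2}
\end{align}
\end{lemma}
\begin{IEEEproof}
The map $(S,X)\mapsto(S+aX,X)$ has determinant one, so
\begin{equation}\label{eq:chain}
h(S|V)+h(X|W)=h(S+aX|V,W)+h(X|W').
\end{equation}
This is (\ref{eq:fib1}). Now take independent copies indexed by $\mathcal C$. Put $\bar S=\sum_ccS_c$ and $\bar X=\sum_ccX_c$, and let $\mathcal V$ collect all $V_c$ and $W_c$. By commutativity, $\bar S+a\bar X=\sum_cc(S_c+aX_c)$, which is a function of $(W'_c)_c$. Therefore
\begin{align*}
h(\bar S|\mathcal V)+h(\bar X|\mathcal V)&=h(\bar S+a\bar X|\mathcal V)+h(\bar X|\bar S+a\bar X,\mathcal V)\\
&\ge h(\bar S+a\bar X|\mathcal V)+h(\bar X|(W'_c)_c).
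\end{align*}
Subtracting (\ref{eq:chain}) gives (\ref{eq:fib2}).
\end{IEEEproof}

We can now state the main inequality. Its constant does not depend on the dimension, so it applies to block codes of any length.

\begin{theorem}\label{thm:dil}
If $h(X)$ is finite and $Q\in\ZZ[x_1,\dots,x_m]$ has size at most $k$, then
\[
e\big(X,Q(\Lambda)X\big)\le84\,k\,\delta(X).
\]
\end{theorem}
\begin{IEEEproof}
Write $\delta=\delta(X)$ and $r=3k+1$, and fix $\epsilon>0$.

\emph{Step 1: choosing side information.} Choose $W$ for which $D(X|W)+I(X;W)/r$ is within $\epsilon$ of its infimum over all side information. Both terms are nonnegative. Comparison with a constant $W$ gives
\begin{equation}\label{eq:W}
D(X|W)\le3\delta+\epsilon,\qquad I(X;W)\le r(3\delta+\epsilon).
\end{equation}
From now on every copy of $X$ carries its own copy of $W$. We write $\bar h$, $\bar e$ and $\bar D$ for quantities conditioned on all this side information. The copies remain independent under this conditioning, so Lemma \ref{lem:rules} applies to $\bar e$.

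Let $S$ be a sum of dilated copies of $X$, one of which has coefficient $I$. Let $a$ be a product of maps from $\mathcal C$, and define $W'$ as in Lemma \ref{lem:fib}. By the choice of $W$ and (\ref{eq:fib1}),
\[
D(X|W')\ge D(X|W)-\frac1r\big(\bar h(S+aX)-\bar h(S)\big)-\epsilon .
\]
Substituting in (\ref{eq:fib2}),
\begin{equation}\label{eq:mono}
\bar D(S+aX)-\frac1r\bar h(S+aX)\le\bar D(S)-\frac1r\bar h(S)+\epsilon .
\end{equation}

\emph{Step 2: linear growth.} Let $S_0=X$, and let $S_{s+1}$ be the sum over $c\in\mathcal C$ of $c$ times an independent copy of $S_s$. So $S_s$ has one independent copy of $X$ for each word of length $s$ in $\mathcal C$. Put $u_s=\bar h(S_s)-\bar h(X)$. By definition, $u_{s+1}-u_s=\bar D(S_s)$.

Build $S_s$ from $X$ by adding one term at a time, and apply (\ref{eq:mono}) each time. With (\ref{eq:W}) this gives, for $s<r$,
\[
u_{s+1}-u_s\le\frac{u_s}{r}+3\delta+\epsilon',\qquad\epsilon'=(m+3)^r\epsilon .
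\]
Since $u_0=0$ and $(1+1/r)^r\le3$,
\begin{equation}\label{eq:growth}
u_r\le2r(3\delta+\epsilon').
\end{equation}

\emph{Step 3: passing to a single copy.} Write $Q(\Lambda)=c_1+\dots+c_J$, where $J\le2^k$ and each $c_i$ is plus or minus a monomial of degree at most $k$. Each such signed monomial is the coefficient of at least $2^{2k}$ terms of $S_r$. Indeed, we can spell it with the first $k+1$ letters of a word and use either copy of $I$ for each of the other $2k$ letters. We can therefore choose disjoint groups of $2^k$ terms of $S_r$, the $i$th group having coefficient $c_i$. Let $N_i$ be the sum of the $i$th group.

Let $X^{(j)}$ be a sum of $j$ copies of $X$. By rule 1, $\bar e(X^{(j)},X)=\bar h(X^{(j+1)})-\bar h(X^{(j)})$ is nonincreasing in $j$. Also $\bar h(X^{(2^k)})\le\bar h(S_r)$, since $S_r$ has at least $2^k$ terms with coefficient $I$. Hence
\[
\bar e(N_i,c_iX)=\bar e(X^{(2^k)},X)\le\frac{u_r}{2^k-1}.
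\]
Rules 1 and 5 now give $\bar e(S_r,Q(\Lambda)X)\le Ju_r/(2^k-1)\le2u_r$. For two independent copies $X_1,X_2$ it follows that
\[
\bar h(X_1+Q(\Lambda)X_2)\le\bar h(S_r+Q(\Lambda)X_2)\le h(X|W)+3u_r .
\]
Removing the side information of the two copies raises the left side by at most $2I(X;W)$. Thus
\[
e(X,Q(\Lambda)X)\le3u_r+I(X;W).
\]
Use (\ref{eq:W}) and (\ref{eq:growth}) and let $\epsilon\to0$. The right side is at most $21r\delta\le84k\delta$.
\end{IEEEproof}

In a noisy network a polynomial need only approximate the map of interest. The next statement allows for this.

\begin{cor}\label{cor:pert}
Let $Z$ be standard Gaussian, let $\Phi$ be any linear map, and let $Q$ have size at most $k$. Then
\[
e(X,\Phi X)\le84k\,\delta(X)+e(X,Z)+e\big(Z,(\Phi-Q(\Lambda))X\big).
\]
\end{cor}
\begin{IEEEproof}
By rule 3, $e(X,\Phi X)\le e(X,Z)+e(X+Z,\Phi X)$. Apply rule 5 to the last term with the maps $Q(\Lambda)$ and $\Phi-Q(\Lambda)$, and then use Theorem \ref{thm:dil}.
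\end{IEEEproof}

Finally we show how a network makes $\delta$ small. Let $\Gamma$ be as in Section \ref{sec:cross}, with $K\ge2$ and every receiver of degree at least two. Put commuting invertible maps $\Lambda_{ij}$ on its edges, with $\Lambda_{ij}=I$ on the tree, and let $\Lambda$ list the other $m$ maps.

\begin{lemma}\label{lem:graph}
Let $U_1,\dots,U_K$ be independent with finite entropies. Put $S_i=\sum_{j:(i,j)\in\Gamma}\Lambda_{ij}U_j$ and
\[
\sigma=\sum_{(i,j)\in\Gamma}\big(h(S_i)-h(\Lambda_{ij}U_j)\big).
\]
Then $e(U_j,U_l)\le K\sigma$ for all $j,l$, and $\delta(U_1)\le(m+1)(2K+1)\sigma$.
\end{lemma}
\begin{IEEEproof}
Every term of $\sigma$ is nonnegative. So $e(\Lambda_{ij}U_j,\Lambda_{il}U_l)\le\sigma$ whenever $j\ne l$ are both adjacent to $i$. Applying rule 3 along the tree gives $e(U_j,U_l)\le K\sigma$. For $j=l$, go to a neighbouring transmitter and back.

For an edge $(i,j)$ outside the tree, choose a tree edge $(i,l)$. Then
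\[
e(U_1,\Lambda_{ij}U_1)\le e(U_1,U_l)+e(U_l,\Lambda_{ij}U_j)+e(\Lambda_{ij}U_j,\Lambda_{ij}U_1)\le(2K+1)\sigma .
\]
Summing over these edges and adding $e(U_1,U_1)$ proves the claim.
\end{IEEEproof}

\section{Connections to Gaussian Networks}

We now prove (\ref{eq:hop}) and (\ref{eq:int}). In each network, a code with a small gap has a small misalignment $\delta$. Decodability forces a certain excess to be of order $L$. A polynomial of size about $L^{1/(m+1)}$ links these two facts through Corollary \ref{cor:pert}. We begin with the polynomials.

\subsection{Polynomials in the gains}

The following theorem is due to Nesterenko \cite{Nest} for $m=1$, to Amoroso \cite{Amo} for $\mathbb C^m$ and to Mikhailov \cite{Mik} for $\mathbb R^m$. They state it with degree plus logarithmic height in place of size. This changes only the constant.

\begin{theorem}\label{thm:type}
For almost all $\lambda\in\FF^m$ there is a constant $C_0$ such that $|Q(\lambda)|\ge2^{-C_0k^{m+1}}$ for every $k\ge1$ and every nonzero $Q\in\ZZ[x_1,\dots,x_m]$ of size at most $k$.
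\end{theorem}

Let $\mathcal Q_k$ be the set of integer polynomials of degree less than $k$ in each variable, with coefficients in $[0,2^k)$. It has $2^{k^{m+1}}$ elements. The first lemma serves the converses.

\begin{lemma}\label{lem:dio}
Let $m\ge1$.
\begin{enumerate}
\item For every $\lambda\in\FF^m$ and all large $k$, there is a nonzero $Q_k$ of size $O(k)$ with $|Q_k(\lambda)|\le2^{-k^{m+1}/3}$. For almost all $\mu\in\FF^m$, these polynomials satisfy $|Q_k(\mu)|\ge k^{-3mk}$ for all large $k$.
\item For almost all $\lambda\in\FF^m$, every $g\in\FF$ and all large $\SNR$, there is a $Q$ of size $O(L^{1/(m+1)})$ with $|Q(\lambda)-g|\le\SNR^{-1/2}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) The values at $\lambda$ of the members of $\mathcal Q_k$ lie in a ball of radius $2^{O(k)}$. By the pigeonhole principle, two of them are within $2^{O(k)-k^{m+1}/\kappa}$ of each other. Let $Q_k$ be the difference of the first such pair in a fixed ordering.

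Let $\rho\le1$, and let $Q\ne0$ be an integer polynomial of degree less than $k$ in each variable. We claim that, in a fixed bounded region, $|Q(\mu)|\ge\rho^{mk}$ outside a set of measure $O(k\rho)$. This follows by induction on $m$. Apply the claim to the leading coefficient in the last variable, and exclude the values of $\mu_m$ within $\rho$ of one of the at most $k$ roots. Now take $\rho=k^{-3}$ and use the Borel--Cantelli lemma.

2) Let $\lambda$ satisfy Theorem \ref{thm:type}. Then $-\log|Q_k(\lambda)|=\Theta(k^{m+1})$. So there are constants $c,s_0>0$ with the following property: for every real $s\ge s_0$, some $Q_k$ of size $O(s^{1/(m+1)})$ has $s'=-\log|Q_k(\lambda)|\in[cs,s]$.

Define $E_s=1$ for $0\le s<s_0$, and $E_s=Q_kE_{s-s'}$ for $s\ge s_0$. By induction,
\[
2^{-s}\le|E_s(\lambda)|\le2^{-s+s_0}.
\]
The bounds on the sizes of the factors decrease geometrically, so $E_s$ has size $O(1+s^{1/(m+1)})$.

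Let $\mathcal L=\ZZ$ in the real case. In the complex case let $\mathcal L=\ZZ+\lambda_1\ZZ$, where we may assume that $\lambda_1$ is not real. Start with the remainder $g$. For $s=0,1,2,\dots$, subtract from the remainder the nearest point of $E_s(\lambda)\mathcal L$. After step $s$ the remainder is $O(2^{-s})$, so the points of $\mathcal L$ that we use are bounded. After $O(L)$ steps the remainder is at most $\SNR^{-1/2}$. We have subtracted the values of $O(L)$ polynomials of size $O(L^{1/(m+1)})$, and their sum also has size $O(L^{1/(m+1)})$.
\end{IEEEproof}

The second lemma serves the schemes. Theorem \ref{thm:type} controls minimum distances only up to a constant factor in the exponent. We remove this factor by superposing a bounded number of constellations with random weights, as in Marstrand's projection argument.

Let $\mathcal P_k$ be the set of integer polynomials of degree at most $k$ in each variable, with coefficients in $[-K2^k,K2^k)$. Then $\log|\mathcal P_k|=k^{m+1}+O(k^m)$.

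\begin{lemma}\label{lem:dist}
For almost all $(\lambda,g_1,\dots,g_K)$ and every sufficiently large integer $M$, there is a $c>0$ such that the following hold for all large $k$.
\begin{enumerate}
\item There are weights $|\theta_l|\le1$ such that, for all $T_1,\dots,T_M\in\mathcal P_k$ not all zero,
\[
\Big|\sum_{l=1}^M\theta_lT_l(\lambda)\Big|^\kappa\ge c\,|\mathcal P_k|^{-M}.
\]
\item There are weights $|\theta_l|\le1$ such that, for all $i$ and all $T_1,T'_1,\dots,T_M,T'_M\in\mathcal P_k$ not all zero,
\[
\Big|\sum_{l=1}^M\theta_l\big(T_l(\lambda)+g_iT'_l(\lambda)\big)\Big|^\kappa\ge c\,|\mathcal P_k|^{-2M}.
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We prove the second part. The first has the same proof with $T'$ omitted.

Let $\lambda$ satisfy Theorem \ref{thm:type}. If $T'\ne0$, the numbers $g$ with $|T(\lambda)+gT'(\lambda)|\le\epsilon$ form a ball of radius at most $\epsilon2^{O(k^{m+1})}$. There are $2^{O(k^{m+1})}$ pairs $(T,T')$. The case $T'=0$ is covered by Theorem \ref{thm:type}. So by the Borel--Cantelli lemma there is a $C_1$ such that, for almost all $g$ and all large $k$,
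\begin{equation}\label{eq:min}
|T(\lambda)+gT'(\lambda)|>2^{-C_1k^{m+1}}\qquad\text{whenever }(T,T')\ne(0,0).
\end{equation}

Now let $T,T'$ be independent and uniform on $\mathcal P_k$, and put $\xi=T(\lambda)+g_iT'(\lambda)$. Fix $1\le j\le k$. Take the coefficients of $T$ whose exponents are all less than $j$, and reduce them modulo $2^j$. The resulting polynomial is uniform on $\mathcal Q_j$ and independent of the rest of $(T,T')$. After increasing $C_1$, Theorem \ref{thm:type} shows that the values of $\mathcal Q_j$ at $\lambda$ are more than $2\cdot2^{-C_1j^{m+1}}$ apart. Hence
\[
\Pr\big(|\xi|\le2^{-C_1j^{m+1}}\big)\le2^{-j^{m+1}}.
\]
Choosing the largest admissible $j$ gives $\Pr(|\xi|\le\rho)\le2\rho^a$ for $2^{-C_1k^{m+1}}\le\rho\le1$, where $a=1/(2^{m+1}C_1)$.

Take $M\ge(\kappa+1)/a$ independent copies of $\xi$ and put $\xi^*=\max_l|\xi_l|$. Together with (\ref{eq:min}), the last bound gives $\Pr(0<\xi^*\le\rho)\le2^M\rho^{\kappa+1}$ for all $\rho\le1$. So the expectation of $(\xi^*)^{-\kappa}$ over the event $\xi^*>0$ is at most a constant $C_2$ that does not depend on $k$.

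Finally, choose the $\theta_l$ independently and uniformly from the unit ball of $\FF$. A fixed nonzero tuple has $|\sum_l\theta_l\xi_l|^\kappa<\epsilon$ with probability at most $\epsilon(\xi^*)^{-\kappa}$. The expected number of such tuples, over all $i$, is at most $KC_2\epsilon|\mathcal P_k|^{2M}$. This is less than one for $\epsilon=|\mathcal P_k|^{-2M}/(2KC_2)$.
\end{IEEEproof}

In the two converses below, we fix a reliable code whose block length $n$ is so large that Fano's inequality loses at most one bit per symbol. Capital letters denote blocks, and all entropies and mutual informations are divided by $n$. Multiplying a block by a nonzero constant then changes its entropy by $O(1)$. By rule 1 of Lemma \ref{lem:rules}, so does changing the variance of its independent Gaussian noise by a constant factor. The blocks $N_1,\dots,N_K$ are fresh standard Gaussian noises.

\subsection{Two-hop network to second order}

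\begin{theorem}\label{thm:hop}
Let $K\ge2$ and $m=(K-1)^2$. For almost all gains there are constants $c_1,c_2>0$ such that, for all large $\SNR$,
\[
c_1L^{m/(m+1)}\le KL-C_{\rm hop}\le c_2L^{m/(m+1)} .
\]
\end{theorem}
\begin{IEEEproof}
We first give a scheme, and then prove the converse in three steps.

\emph{Achievability.} Take weights $\theta$ for $\lambda$ and $\theta'$ for $\mu$ from part 1 of Lemma \ref{lem:dist}, with a common $M$. A symbol of source $j$ is a tuple $(Q_{j,1},\dots,Q_{j,M})\in\mathcal Q_k^M$. It is sent as
\begin{equation}\label{eq:send}
x_j=\frac{\gamma}{\beta_j}\sum_{l=1}^M\theta_lQ_{j,l}(\lambda).
\end{equation}
Here $\gamma=2^{-O(k)}$ is chosen so that all transmitted signals, including those of the relays, have modulus at most one.

Let $\chi_{ij}$ be the constant polynomial $1$ for a tree edge, and the variable of the edge $(i,j)$ otherwise. Put $T_{i,l}=\sum_j\chi_{ij}Q_{j,l}$. Relay $i$ receives $\sqrt{\SNR}\,\gamma\alpha_i\sum_l\theta_lT_{i,l}(\lambda)$ plus noise. It decodes the tuple $(T_{i,l})_l$ by minimum distance, and in the next time slot it sends
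\[
v_i=\gamma\alpha'_i\sum_l\theta'_lT_{i,l}(\mu)=\sum_jG_{ij}\,\frac{\gamma}{\beta'_j}\sum_l\theta'_lQ_{j,l}(\mu).
\]
The matrix ${\bf G}$ inverts the second hop. So destination $j$ receives $\sqrt{\SNR}\,(\gamma/\beta'_j)\sum_l\theta'_lQ_{j,l}(\mu)$ plus noise.

The difference of two possible polynomials at any receiver lies in $\mathcal P_k$. By Lemma \ref{lem:dist}, all minimum distances are at least $k$ provided that $Mk^{m+1}+C_3k^m\le L$, for a suitable constant $C_3$. Take the largest such $k$. The symbol error probability is then $2^{-\Omega(k^2)}$. With random outer codes, every flow achieves
\[
Mk^{m+1}-O(1)=L-O(k^m)=L-O(L^{m/(m+1)}).
\]

\emph{Converse, Step 1: entropies of a good code.} Let the code have rates $R_j$, and put $\Delta=1+\max(0,KL-\sum_jR_j)$. We even allow $V_i$ to be a function of the whole block $Y_i$. Put $A_j=\sqrt{\SNR}\,X_j+N_j$, and let $X=(X_1,\dots,X_K)$ and $B=(B_1,\dots,B_K)$.

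By Fano's inequality, $R_j$ is at most $I(X_j;B_j)+1$. It is also at most $I(X_j;Y_1,\dots,Y_K|X_{-j})+1$, where the subscript $-j$ denotes all indices but $j$. Hence $R_j\le h(B_j)+O(1)$ and $R_j\le h(A_j)+O(1)$. The power constraints bound both entropies by $L+O(1)$. The rates sum to at least $KL-\Delta$, so
\begin{equation}\label{eq:basic}
R_j,\ h(A_j),\ h(B_j)=L\pm O(\Delta),\qquad h(B_j|X_j)\le O(\Delta).
\end{equation}

We join the two ends of each flow into one vector. Define
\[
U_j=(\beta_jA_j,\ \beta'_jB_j),\qquad\Lambda_{ij}=\diag(\lambda_{ij}I,\ \mu_{ij}I),\qquad W=(U_1,\dots,U_K).
\]
We have $I(U_j;X_j)\le H(X_j)\le R_j$, and $h(U_j|X_j)\le O(\Delta)$ by (\ref{eq:basic}). We also have $I(W;X)\ge\sum_jI(X_j;B_j)$, and $h(W|X)\ge-O(1)$ because of the noises $N_j$ and $Z'_j$. Therefore $h(U_j)\le L+O(\Delta)$ and $h(W)\ge KL-O(\Delta)$. It follows that
\begin{equation}\label{eq:U}
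h(U_j),\ h(U_j|U_{-j})=L\pm O(\Delta),\qquad I(U_j;U_{-j})=O(\Delta).
\end{equation}

Consider $S_i=\sum_j\Lambda_{ij}U_j$, formed from the actual, dependent vectors $U_j$. Up to constant factors, its two halves are
\[
\tilde Y_i=\sum_jh_{ij}A_j\qquad\text{and}\qquad({\bf G}B)_i=\sqrt{\SNR}\,V_i+({\bf G}Z')_i .
\]
These are noisy versions of what relay $i$ hears and what it sends. The second half is a function of $Y_i$ and of independent noise. So
\[
I(S_i;X)\le I(\tilde Y_i,Y_i;X)\le L+O(1),
\]
because $\tilde Y_i$ and $Y_i$ are two noisy observations of the same signal.

Next, $h(\tilde Y_i|X)=O(1)$. By (\ref{eq:basic}), $h({\bf G}B|X)\le O(\Delta)$. Given $X$ and $({\bf G}B)_i$, the other components of ${\bf G}B$ have entropy at least $h(({\bf G}Z')_{-i}|({\bf G}Z')_i)\ge-O(1)$. Thus $h(({\bf G}B)_i|X)\le O(\Delta)$. Adding these bounds,
\begin{equation}\label{eq:S}
h(S_i)\le L+O(\Delta).
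\end{equation}

\emph{Step 2: making the flows independent.} Given $W$, draw $U'_1,\dots,U'_K$ independently, with $U'_j$ following the conditional law of $U_j$ given $U_{-j}$. Fix $i$ and put
\[
S'_i=\sum_j\Lambda_{ij}U'_j,\qquad S^{(j)}=S_i+\Lambda_{ij}(U'_j-U_j).
\]
Each $S^{(j)}$ has the law of $S_i$, and $S'_i=\sum_jS^{(j)}-(K-1)S_i$.

Let $\mathcal A=(U'_2,\dots,U'_K)$ and $\mathcal B=(S^{(1)},\dots,S^{(K)})$. Fixed invertible linear maps carry $(S'_i,\mathcal A)$ to $(U'_j)_j$, carry $(S'_i,\mathcal B)$ to $(S_i,\mathcal B)$, and carry $(S'_i,\mathcal A,\mathcal B)$ to $(W,(U'_j)_j)$. By submodularity, (\ref{eq:U}) and (\ref{eq:S}),
\begin{align*}
h(S'_i)&\le h(S'_i,\mathcal A)+h(S'_i,\mathcal B)-h(S'_i,\mathcal A,\mathcal B)\\
&\le\sum_jh(U_j)+(K+1)h(S_i)-h(W)-\sum_jh(U_j|U_{-j})+O(1)\\
&\le L+O(\Delta).
\end{align*}
Hence $h(S'_i|W)-h(\Lambda_{ij}U'_j|W)=O(\Delta)$ for all $i$ and $j$.

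For each value $w$ of $W$, the vectors $U'_j$ are independent. For almost every $w$ they have finite entropies and second moments. Let $U$ have the law of $U'_1$ given $W=w$, and write $\mathsf E$ for the average over $w$. Lemma \ref{lem:graph} gives
\begin{equation}\label{eq:delta}
\mathsf E\,\delta(U)=O(\Delta).
\end{equation}
Note also that $U'_1$ has the law of $U_1$, and that $I(U'_1;W)=O(\Delta)$ by (\ref{eq:U}).

\emph{Step 3: a polynomial that separates the hops.} Take the least $k$ with $2^{-k^{m+1}/3}\le\SNR^{-1/2}$, so that $k=\Theta(L^{1/(m+1)})$. Let $Q=Q_k$ be as in part 1 of Lemma \ref{lem:dio}, and put $\Phi=\diag(0,Q(\mu)I)$. We apply Corollary \ref{cor:pert} to $U$ and average over $w$.

The vector $U_1$ contains independent Gaussian noise in every coordinate. Hence
\[
\mathsf E\,e(U,Z)\le h(U_1+Z)-h(U_1)+I(U'_1;W)=O(\Delta).
\]
The map $\Phi-Q(\Lambda)$ equals $\diag(-Q(\lambda)I,0)$, and $|Q(\lambda)|\le\SNR^{-1/2}$. So $(\Phi-Q(\Lambda))U_1$ has bounded power, and the last term of the corollary averages to $O(1)$. With (\ref{eq:delta}) we obtain
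\begin{equation}\label{eq:upper}
\mathsf E\,e(U,\Phi U)=O(k\Delta).
\end{equation}

On the other hand, write $U=(A,B')$ for the two halves of $U$, and let $B''$ be an independent copy of $B'$. Then
\[
e(U,\Phi U)=h\big(B'+Q(\mu)B''\,\big|\,A\big)-h(B'|A)\ge h(B')+\kappa\log|Q(\mu)|-h(B'|A).
\]
By (\ref{eq:basic}) and (\ref{eq:U}),
\begin{align*}
\mathsf E\,h(B')&\ge h(B_1)-I(U'_1;W)-O(1)\ge L-O(\Delta),\\
\mathsf E\,h(B'|A)&\le h(U_1)-h(A_1)+O(1)\le O(\Delta).
\end{align*}
For almost all $\mu$, Lemma \ref{lem:dio} gives $\log|Q(\mu)|\ge-3mk\log k$, and $k\log k=o(L)$. Comparison with (\ref{eq:upper}) yields $L-o(L)\le O(k\Delta)$. Thus $\Delta=\Omega(L/k)=\Omega(L^{m/(m+1)})$.
\end{IEEEproof}

For $K=2$ we can compare Theorem \ref{thm:hop} with Proposition \ref{prop:det}, taking $\SNR=4^L$. For almost all real gains in $[1,2)$, the carry-free model overestimates the sum capacity of the Gaussian network by $\Theta(\sqrt{\log\SNR})$ bits.

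\subsection{Interference channel to second order}

\begin{theorem}\label{thm:int}
Let $K\ge3$ and $m=K^2-3K+1$. For almost all gains there are constants $c_1,c_2>0$ such that, for all large $\SNR$,
\[
c_1L^{m/(m+1)}\le\frac K2L-C_{\rm int}\le c_2L^{m/(m+1)} .
\]
\end{theorem}
\begin{IEEEproof}
Again we begin with the scheme.

\emph{Achievability.} Each source signals as in (\ref{eq:send}), with the weights from part 2 of Lemma \ref{lem:dist}. Destination $i$ receives
\[
\sqrt{\SNR}\,\gamma\alpha_i\sum_l\theta_l\big(T_{i,l}(\lambda)+g_iQ_{i,l}(\lambda)\big)+z_i,\qquad T_{i,l}=\sum_{j\ne i}\chi_{ij}Q_{j,l}.
\]
For a suitable constant $C_4$, the minimum distance is at least $k$ provided that $2Mk^{m+1}+C_4k^m\le L$. Take the largest such $k$. As before, every user achieves $Mk^{m+1}-O(1)=L/2-O(L^{m/(m+1)})$.

\emph{Converse.} Put $\Delta=1+\max(0,KL/2-\sum_jR_j)$, and define
\[
U_j=\beta_j\big(\sqrt{\SNR}\,X_j+N_j\big),\qquad S_i=\sum_{j\ne i}\lambda_{ij}U_j .
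\]
The $U_j$ are independent. Up to a constant factor and the noise variance, $Y_i$ is $S_i+g_iU_i$. Fano's inequality gives $R_i\le I(X_i;Y_i)+1\le I(X_i;Y_i|X_{-i})+1$, and therefore
\begin{equation}\label{eq:fano}
R_i\le e(S_i,g_iU_i)+O(1)\le L-h(S_i)+O(1),\qquad R_i\le h(U_i)+O(1).
\end{equation}
For $i\ne j$ it follows that
\[
R_i+R_j\le R_i+h(U_j)+O(1)\le R_i+h(S_i)+O(1)\le L+O(1).
\]
The average of the left side over all pairs is at least $L-O(\Delta)$. So each of these inequalities is tight to within $O(\Delta)$. Since $K\ge3$, the pair sums determine the individual rates, and
\[
R_i,\ h(U_i),\ h(S_i)=\frac L2\pm O(\Delta)\qquad\text{for all }i .
\]

Apply Lemma \ref{lem:graph} with $\Lambda_{ij}=\lambda_{ij}I$. It gives $\delta(U_1)=O(\Delta)$ and $e(U_j,U_1)=O(\Delta)$ for all $j$. Receiver 1 has a tree edge, so some $U_j$ is a summand of $S_1$. By rule 1, $e(S_1,U_1)=O(\Delta)$. Rule 3 and (\ref{eq:fano}) now give
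\[
e(U_1,g_1U_1)\ge e(S_1,g_1U_1)-e(S_1,U_1)\ge\frac L2-O(\Delta).
\]

By part 2 of Lemma \ref{lem:dio}, there is a $Q$ of size $k=O(L^{1/(m+1)})$ with $|Q(\lambda)-g_1|\le\SNR^{-1/2}$. Apply Corollary \ref{cor:pert} with $\Phi=g_1I$. Its second term is $O(1)$, because $U_1$ contains independent Gaussian noise. Its third term is $O(1)$, because $(g_1-Q(\lambda))U_1$ has bounded power. Hence
\[
\frac L2-O(\Delta)\le e(U_1,g_1U_1)\le O(k\Delta),
\]
and $\Delta=\Omega(L^{m/(m+1)})$.
\end{IEEEproof}

Both schemes give the same rate to every flow, so the two theorems also determine the symmetric capacities to second order. The converses need less than the schemes do. That of Theorem \ref{thm:hop} holds for every first hop and almost every second hop, and it does not use Theorem \ref{thm:type}. That of Theorem \ref{thm:int} holds for almost all cross gains and every choice of the direct gains.

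\end{document}
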